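# The largest CP violation in $e^+e^-\to t\bar t$ within Model III with any number of Higgs doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP violation that Higgs exchange can induce in $e^+e^-\to t\bar t$ has so far been estimated from benchmark points and scans. We determine its exact one-loop range for any number of doublets and neutral singlets, with arbitrary mixings and phases. We fix only the strength $\rho$ of the extra top Yukawa couplings, a mass interval for the undiscovered scalars and, optionally, the couplings of the 125 GeV boson. The maximum of every CP-odd observable equals a minimum over the ellipses that enclose a plane curve of loop functions, and five undiscovered scalars suffice to attain it. Closed forms follow for the photon dipole and for the alignment limit. For aligned models with $\rho=1$ and extra neutral scalars above 500 GeV, no leading-order analysis of $3\ {\rm ab}^{-1}$ of unpolarized collisions at 365 GeV has an expected significance above $1.1\sigma$. One flavor-changing term, which vanishes for symmetric Yukawa matrices, is treated separately.

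## 1. Introduction

The Kobayashi–Maskawa phase describes the CP violation seen in meson decays, but it is too weak to explain the baryon asymmetry. An extended Higgs sector is a natural source of new phases. In Model III no symmetry restricts which doublet couples to which quark, so phases can occur in both the Yukawa couplings and the potential. The top quark is a good probe of them, since its Yukawa coupling is large and its decay products record its spin.

Chang et al. [1] studied $e^+e^-\to t\bar t$ in the two-doublet Model III. By varying masses and phases around a reference point, they found CP-odd observables of order $10^{-4}$, rising to about $10^{-3}$ for favorable parameters. The one-loop dipole form factors themselves are known: for neutral Higgs exchange [2,3], for a general renormalizable theory [4], and for the general two-doublet model [5]. Estimates with more doublets, in which the lightest scalar is taken to dominate, are reviewed in [6]. Weinberg bounded individual CP-violating products of Higgs couplings by unitarity [7].

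The closest study of the largest possible effect is that of Bernreuther et al. [8]. They scanned the type-II model under LHC constraints and found form factors of order $10^{-2}$ near threshold. Recent work develops spin tomography for constant dipoles [9] and for the exchange of individual scalars at the LHC [10].

A scan shows that some value can be reached. It does not show that a larger value is impossible, or what further doublets could add. In this paper we solve the maximization exactly, for all doublet–singlet sectors at once. To our knowledge this has not been done before. We claim no novelty for the loop functions, and the mathematical tools are standard convex duality and matrix analysis [11,12].

Section 2 describes the model and its allowed couplings. Section 3 gives the dipole form factors and derives their exact range. Section 4 treats the observables and their statistical significance, and Section 5 is a summary. The loop calculation is in the Appendix.

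## 2. Model III with $N$ Higgs doublets

We take $N$ doublets and any number of neutral singlets, in the basis where only the first doublet has a vacuum expectation value. In terms of the real neutral mass eigenstates $H_1,\dots,H_n$,

$$
\Phi_1^0=\frac{v+\sum_i k_iH_i+iG^0}{\sqrt2},\qquad
\Phi_\alpha^0=\frac{\sum_i U_{\alpha i}H_i}{\sqrt2}\quad(\alpha\ge2). \tag{2.1}
$$

The vectors $k$, ${\rm Re}\,U_\alpha$ and ${\rm Im}\,U_\alpha$ are orthonormal in $\mathbb R^n$, and $k_i$ is the $H_iZZ$ coupling in Standard Model units. The Yukawa terms $-\bar Q_L\tilde\Phi_\alpha\xi^\alpha u_R+{\rm h.c.}$, together with those of $\Phi_1$, give

$$
{\cal L}=-H_i\,\bar u_a\,(y^i_{ab}P_R+y^{i*}_{ba}P_L)\,u_b,\qquad
y^i_{ab}=\frac{m_a}{v}k_i\delta_{ab}+\frac1{\sqrt2}\sum_{\alpha\ge2}\xi^\alpha_{ab}U^*_{\alpha i}. \tag{2.2}
$$

We write

$$
y^i_{tt}=\frac{m_t}{v}(a_i+ib_i),\qquad \rho^2=\frac{v^2}{2m_t^2}\sum_{\alpha\ge2}|\xi^\alpha_{tt}|^2 .
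$$

The Cheng–Sher coupling [13] used in [1] has $\rho=1$, and the type-I and type-II models have $\rho=\cot\beta$. Orthonormality gives the familiar sum rules [7,14]

$$
k\cdot k=k\cdot a=1,\qquad k\cdot b=a\cdot b=0,\qquad b\cdot b=\rho^2,\qquad a\cdot a=1+\rho^2 . \tag{2.3}
$$

There are no other constraints on these couplings. To see this, take any positive masses $m_i$ and any vectors $k,a,b$ obeying (2.3) with $\rho>0$. If necessary, add one state with $k_i=a_i=b_i=0$, so that $n=2N-1$. Put $U_2=(a-k-ib)/\rho$, and complete $k,{\rm Re}\,U_2,{\rm Im}\,U_2$ to the rows of an orthogonal matrix $R$. Set $\xi^2_{tt}=\sqrt2m_t\rho/v$ and all other $\xi$'s to zero. Define

$$
\varphi_1=\frac{\Phi_1^\dagger\Phi_1-v^2/2}{v},\qquad \varphi_{2\alpha-2}+i\varphi_{2\alpha-1}=\frac{2\Phi_1^\dagger\Phi_\alpha}{v},
$$

$$
V=\frac12\sum_i m_i^2\,(R^T\varphi)_i^2+\lambda_c\sum_{\alpha\ge2}\left(|\Phi_1|^2|\Phi_\alpha|^2-|\Phi_1^\dagger\Phi_\alpha|^2\right),\qquad\lambda_c>0 . \tag{2.4}
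$$

This potential is renormalizable and non-negative, and it vanishes only at the desired vacuum. To first order in the fields $R^T\varphi=H$, so the model has the prescribed masses and couplings.

Now let the 125 GeV boson $h$ have given couplings $(a_h,k_h,b_h)$. Let all other neutral scalars have masses in $I=[M,M']$, and denote sums over them by a prime. With $u_i=(a_i,k_i)$, the sum rules become

$$
G\equiv{\sum}'u_iu_i^T=\begin{pmatrix}1+\rho^2-a_h^2&1-a_hk_h\\1-a_hk_h&1-k_h^2\end{pmatrix},
$$
$$
\ell\equiv{\sum}'b_iu_i=-b_h(a_h,k_h),\qquad B^2\equiv{\sum}'b_i^2=\rho^2-b_h^2 . \tag{2.5}
$$

By (2.4), every finite list of states with these sums occurs in some model. The case in which no state is singled out, as in [1], is obtained by putting $a_h=k_h=b_h=0$.

Throughout we work at one loop. We neglect the electron's Yukawa couplings and all fermion masses except $m_t$. As in [1], we consider CP violation in production only.

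## 3. The CP-violating dipole couplings and their exact range

We write the vertex for $j=\gamma,Z$ as $-ie\Gamma^j_\mu$, with

$$
\Gamma^j_\mu=V^j\gamma_\mu+A^j\gamma_\mu\gamma_5+\frac{d_j}{2m_t}\,i\gamma_5\,(p-\bar p)_\mu . \tag{3.1}
$$

Here $V^\gamma=\frac23$, $A^\gamma=0$, $V^Z=(1-\frac83s_W^2)/(4s_Wc_W)$ and $A^Z=-1/(4s_Wc_W)$. The whole CP-odd amplitude is contained in $d_\gamma$ and $d_Z$. The Appendix gives

$$
d_\gamma=-KV^\gamma X,\qquad d_Z=-KV^Z(X-Y)+d_{\rm FC},\qquad K=\frac{m_t^2}{4\pi^2v^2},
$$
$$
X=\sum_i a_ib_i\,f(s,m_i),\qquad Y=\sum_i k_ib_i\,g(s,m_i). \tag{3.2}
$$

The loop functions are

$$
f=\int[dx]\,\frac{m_t^2\,(x_1+x_2)}{(x_1+x_2)^2m_t^2+x_0m^2-x_1x_2s},\qquad
g=\int[dx]\,\frac{2m_Z^2\,x_2}{x_0^2m_t^2+x_1m^2+x_2m_Z^2-x_1x_2s}, \tag{3.3}
$$

where $[dx]=dx_1dx_2$ on the simplex $x_0+x_1+x_2=1$, and $s\to s+i0$. Both are continuous in $m$ and vanish as $m\to\infty$. Also, ${\rm Im}\,g=0$ for $m>\sqrt s-m_Z$.

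The term $d_{\rm FC}$ comes from flavor-changing couplings and is given in (A.4). It vanishes if the matrices $\xi^\alpha$ are symmetric. For two doublets it vanishes whenever $|\xi_{tq}|=|\xi_{qt}|$, which includes the ansatz of [1]. We assume $d_{\rm FC}=0$ in statements about the $Z$ dipole, and bound it in Section 4. Statements about $d_\gamma$ need no such assumption.

### The shape of $f$

With $\beta^2=1-4m_t^2/s$, the absorptive part is (Eq. (26) of [3])

$$
{\rm Im}f=\frac{\pi(1-\beta^2)}{2\beta}\left[1-\frac{m^2}{s\beta^2}\ln\Big(1+\frac{s\beta^2}{m^2}\Big)\right]
=\frac{2\pi m_t^2}{\sqrt s\,(s\beta^2)^{3/2}}\int_0^{s\beta^2}\frac{\tau\,d\tau}{\tau+m^2}. \tag{3.4}
$$

It decreases with $m$. By (3.3), $f$ obeys an unsubtracted dispersion relation in $s$. Inserting (3.4) and exchanging the integrations gives

$$
f(s,m)=\int_0^\infty\frac{\eta(\tau,s)\,d\tau}{\tau+m^2},\qquad
\eta=2m_t^2\,\tau\int_{4m_t^2+\tau}^\infty\frac{ds'}{\sqrt{s'}\,(s'-4m_t^2)^{3/2}\,(s'-s-i0)} . \tag{3.5}
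$$

Let $s>4m_t^2$. For $\tau>s\beta^2$ the integrand is positive. For $\tau<s\beta^2$, differentiating with respect to the lower limit shows that ${\rm Re}\,\eta/\tau$ increases, and it runs from $-\infty$ to $+\infty$. So ${\rm Re}\,\eta$ changes sign exactly once, from negative to positive, at some $\tau_0$. Now

$$
-(\tau_0+m^2)^2\,\frac{\partial\,{\rm Re}f}{\partial m^2}=\int_0^\infty d\tau\;{\rm Re}\,\eta\,\Big(\frac{\tau_0+m^2}{\tau+m^2}\Big)^2 ,
$$

and the integrand increases with $m^2$ on both sides of $\tau_0$. Hence, if ${\rm Re}f$ is decreasing at $m=M$, it decreases for all larger $m$. We then say that $M$ is *beyond the peak*.

### The exact maximum

Let $O$ be any real-linear function of $d_\gamma$ and $d_Z$, at one or several energies. By (3.2),

$$
O=O_h+{\sum}'\,b_i\,u_i\cdot w(m_i). \tag{3.6}
$$

Here $O_h$ is the known contribution of $h$. The plane curve $w(m)=(w_1,w_2)$ is fixed by the observable: $w_1$ is a combination of ${\rm Re}f$ and ${\rm Im}f$, and $w_2$ is a combination of ${\rm Re}\,g$ and ${\rm Im}\,g$. For a positive semidefinite $2\times2$ matrix $C$, let

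$$
{\cal E}(c,C)=\{c+C^{1/2}e:\ |e|\le1\}
$$

be the filled, possibly degenerate, ellipse with center $c$.

**Main result.** *Let $M'$ be finite. Over all doublet–singlet sectors with the data (2.5) and masses in $I$,*

$$
\boxed{\ \max O=O_h+\inf_{{\cal E}(c,C)\,\supset\,w(I)}\Big[\,\ell\cdot c+B\sqrt{{\rm tr}\,(CG)}\,\Big]\ } \tag{3.7}
$$

*The maximum is attained with at most five states in $I$. Thus three doublets suffice if no state is singled out, and four suffice if $h$ is fixed. The minimum follows by applying (3.7) to $-O$, and every intermediate value occurs.*

For $M'=\infty$ the same formula gives the supremum.

*Upper bound.* Write $w(m_i)=c+C^{1/2}e_i$ with $|e_i|\le1$. Two applications of the Cauchy–Schwarz inequality give

$$
O-O_h\le\ell\cdot c+{\sum}'|b_i|\,(u_i^TCu_i)^{1/2}\le\ell\cdot c+B\sqrt{{\rm tr}\,(CG)} .
$$

*Attainment.* Put $z=(u,b)\in\mathbb R^3$ and ${\cal G}=\sum'z_iz_i^T$. The blocks of ${\cal G}$ are $G$, $\ell$ and $B^2$. The possible pairs $({\cal G},O-O_h)$ form the convex cone generated by

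$$
\{(zz^T,\ b\,u\cdot w(m)):\ |z|=1,\ m\in I\}.
$$

This set is compact and lies in the plane ${\rm tr}\,{\cal G}=1$, so the cone is closed. At fixed ${\cal G}$ the values of $O-O_h$ therefore fill a closed interval. Its upper end $\Psi({\cal G})$ is concave, homogeneous of degree one and upper semicontinuous.

Suppose first that ${\cal G}$ is positive definite. Then $\Psi$ has a supporting linear functional at ${\cal G}$. That is, there is a symmetric matrix $\Lambda$ with ${\rm tr}\,\Lambda{\cal G}=\Psi({\cal G})$ and ${\rm tr}\,\Lambda{\cal G}'\ge\Psi({\cal G}')$ for all ${\cal G}'\succeq0$. Write $z^T\Lambda z=u^TLu+b\,u\cdot c+\lambda b^2$. The choice ${\cal G}'=zz^T$ gives

$$
u^TLu+b\,u\cdot(c-w(m))+\lambda b^2\ge0\qquad\text{for all }u,\ b\text{ and }m\in I. \tag{3.8}
$$

Hence $L\succeq0$, $\lambda\ge0$ and $|u\cdot(w(m)-c)|\le2(\lambda\,u^TLu)^{1/2}$ for all $u$. The last inequality says that $w(I)\subset{\cal E}(c,C)$ with $C=4\lambda L$. For this ellipse,

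$$
\Psi({\cal G})={\rm tr}\,(LG)+\ell\cdot c+\lambda B^2\ \ge\ \ell\cdot c+B\sqrt{{\rm tr}\,(CG)} .
$$

Together with the upper bound, this proves (3.7).

If ${\cal G}$ is singular, apply the result to ${\cal G}+\epsilon\mathbb 1$. This change does not decrease the infimum in (3.7), and $\limsup_{\epsilon\to0}\Psi({\cal G}+\epsilon\mathbb 1)\le\Psi({\cal G})$. So (3.7) holds in this case too.

*Number of states.* For positive definite ${\cal G}$, every state in a maximizing list makes (3.8) an equality. The left side of (3.8) is then stationary under rescaling $b$, and the two conditions give $u_i^TLu_i=\lambda b_i^2$. If $(L,\lambda)\ne0$, the matrices $z_iz_i^T$ thus lie in a five-dimensional space. By Carathéodory's theorem for cones, five of them, suitably rescaled, still sum to ${\cal G}$. The value remains ${\rm tr}\,\Lambda{\cal G}$.

If $(L,\lambda)=0$, then $w$ is constant and any three states with sum ${\cal G}$ will do. If ${\cal G}$ is singular, the $z_i$ lie in a plane and the pairs $(z_iz_i^T,\,b_iu_i\cdot w(m_i))$ span at most four dimensions, so four states suffice. In all cases (2.4) turns the list into a model. ∎

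### Closed forms

**The photon dipole.** Suppose $w_2=0$ on $I$. This holds for every function of $d_\gamma$. It also holds for every function of the absorptive parts when $M>\sqrt s-m_Z$. Let $w_+$ and $w_-$ be the maximum and minimum of $w_1$ on $I$. The exact range is

$$
O=O_h-a_hb_h\,\frac{w_++w_-}{2}\ \pm\ \frac{w_+-w_-}{2}\sqrt{(1+\rho^2-a_h^2)(\rho^2-b_h^2)} . \tag{3.9}
$$

The bound follows by taking the segment $[w_-,w_+]$ as the ellipse. For equality, let $a'$ and $b'$ be the coupling vectors of the primed states. Choose as mass eigenstates the two eigenvectors of $a'b'^T+b'a'^T$ in the plane of $a'$ and $b'$. They have $a_ib_i=\frac12(a'\cdot b'\pm|a'||b'|)$, and we give them the masses at which $w_1$ is extremal. A state with $a_i=b_i=0$ carries any remaining part of $k$.

As a first example, take the setting of [1]: $\rho=1$, $\sqrt s=500$ GeV, no state singled out and $M=100$ GeV. With the inputs of Section 4, the supremum of $|{\rm Im}\,d_\gamma|$ is $4.8\times10^{-3}$.

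The benchmark of [8] has $a_h=1.379$, $|b_h|=0.910$, $\rho^2=8.16$ and $m_t=173$ GeV. It gives $|{\rm Im}\,d_\gamma|=1.3\times10^{-2}$ at 380 GeV. At this energy ${\rm Im}f=1.260$ for $m=125$ GeV and $0.146$ for $m=500$ GeV, so (3.9) gives $|{\rm Im}X|=1.49\pm0.53$. *Every* sector with these couplings and its other scalars above 500 GeV therefore has

$$
0.80\times10^{-2}\le|{\rm Im}\,d_\gamma|\le1.69\times10^{-2},
$$

and neither end can be improved.

**Two doublets at fixed masses.** For general $w$, put $\Delta w=w(m_2)-w(m_3)$. The exact range over the remaining mixing angle is

$$
O=O_h+\tfrac12\,\ell\cdot[w(m_2)+w(m_3)]\ \pm\ \tfrac12B\sqrt{\Delta w^TG\,\Delta w}. \tag{3.10}
$$

Indeed, the variable part of $O$ is $\frac12b'^T{\rm diag}(1,-1)\,t$ with $t_i=u_i\cdot\Delta w$. The mixing turns ${\rm diag}(1,-1)$ into an arbitrary reflection of the plane.

**The alignment limit.** If $k_h=1$, then $a_h=1$, $b_h=0$ and $Y=0$. Put $\delta f=f(s,M)-f(s,M')$. Equation (3.9) gives

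$$
|{\rm Im}X|\le\tfrac12\rho^2\,{\rm Im}\,\delta f,\qquad |{\rm Re}X|\le\tfrac12\rho^2\,{\rm Re}\,\delta f, \tag{3.11}
$$

the second inequality holding for $M$ beyond the peak. A two-doublet model with masses $M$ and $M'$, $a'=\rho(1,-1)/\sqrt2$ and $b'=\rho(1,1)/\sqrt2$ attains both at once. Further doublets thus add nothing.

Large mass splittings require large quartic couplings, so it is useful to replace $M'$ by a coupling. Consider aligned doublets without singlets, and let ${\cal M}\succeq M^2$ be the squared-mass matrix of the extra neutral states. Define

$$
J_{ij}=\sum_\alpha{\rm Im}(U^*_{\alpha i}U_{\alpha j}),\qquad \tilde{\cal M}=J{\cal M}J^T,\qquad \|{\cal M}-\tilde{\cal M}\|=\lambda_5v^2 .
$$

On these states $J$ is orthogonal and represents a common rephasing of the $\Phi_\alpha$ by $90^\circ$. So only the quartic terms $(\Phi_1^\dagger\Phi_\alpha)(\Phi_1^\dagger\Phi_\beta)+{\rm h.c.}$ contribute to $\lambda_5$. For two doublets it is the modulus of the usual coupling.

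Since $Ja'=b'$ and $Jb'=-a'$, we have $2X=a'^T[f({\cal M})-f(\tilde{\cal M})]\,b'$, with $f$ regarded as a function of $m^2$. Since $\tilde{\cal M}\preceq{\cal M}+\lambda_5v^2$, the usual resolvent argument [12] gives

$$
\frac1{\tau+{\cal M}}-\frac1{\tau+\tilde{\cal M}}\preceq\frac1{\tau+{\cal M}}-\frac1{\tau+{\cal M}+\lambda_5v^2}\preceq\frac1{\tau+M^2}-\frac1{\tau+M^2+\lambda_5v^2},
$$

and likewise with ${\cal M}\leftrightarrow\tilde{\cal M}$. Integrating against the positive weight in (3.4) proves the first bound in (3.11) with

$$
M'^2=M^2+\lambda_5v^2 , \tag{3.12}
$$

however heavy the other scalars are. The same two-doublet model attains it.

**A vanishing static dipole.** Low-energy experiments strongly constrain the static top dipoles [15], so one may wish to impose $X(0)=0$. This removes the one-loop electric and chromoelectric moments of the top. In the alignment limit the attainable pairs $(X(0),{\rm Im}X(s))$ form a compact convex set containing the origin. Lagrange duality and (3.9) then give

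$$
\max_{X(0)=0}|{\rm Im}X(s)|=\frac{\rho^2}{2}\,\min_\nu\ \underset{m\in I}{\rm osc}\,\big[{\rm Im}f(s,m)-\nu f(0,m)\big], \tag{3.13}
$$

where osc denotes the maximum minus the minimum.

The right side is positive for $M'>M$. Otherwise, by analyticity in $m^2$, the densities ${\rm Im}\,\eta(\tau,s)$ and $\eta(\tau,0)$ would be proportional. But the first has bounded support and the second is positive everywhere.

Here a third doublet matters. Two aligned doublets have $X=a_2b_2[f(s,m_2)-f(s,m_3)]$, and $f(0,m)$ is strictly decreasing, so $X(0)=0$ forces $X\equiv0$. Three doublets attain (3.13). The squared lengths of the $z_i$ in a maximizing list solve a linear program with four equality constraints, three sum rules and $X(0)=0$, so four extra states suffice.

## 4. The largest CP-violating observables in $e^+e^-\to t\bar t$

At one loop a CP-odd expectation value arises from the interference of the dipoles with the Born amplitude. It is therefore of the form (3.6). Equation (3.7) gives its exact maximum for any CP-symmetric cuts, and in particular covers the observables $A_{ch}$, $A_{FB}$ and $\langle\xi_{CP}\rangle$ of [1].

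For explicit results we take unpolarized beams and no cuts. For electron chirality $\chi=L,R$, put

$$
V_\chi=V^\gamma+r_\chi V^Z,\qquad A_\chi=r_\chi A^Z,\qquad D_\chi=d_\gamma+r_\chi d_Z,
$$
$$
(r_L,r_R)=\frac{(\frac12-s_W^2,\,-s_W^2)}{s_Wc_W(1-m_Z^2/s)} .
$$

Let $\hat p$ be the top direction and $\gamma=\sqrt s/2m_t$. Let $\varepsilon=(1,\pm i,0)/\sqrt2$ be the polarization of the electron current, and $\varepsilon_\perp$ its part transverse to $\hat p$. Up to phase conventions, the helicity amplitudes in Eq. (3) of [3] are the spin-triplet and spin-singlet amplitudes

$$
\vec T=V_\chi\Big(\varepsilon_\perp+\frac{\hat p\,(\varepsilon\cdot\hat p)}{\gamma}\Big)+i\beta A_\chi\,\varepsilon\times\hat p,\qquad S=i\beta\gamma D_\chi\,\varepsilon\cdot\hat p . \tag{4.1}
$$

They give the cross sections

$$
\sigma_\chi=\frac{4\pi\alpha^2\beta}{s}\left({\cal N}_\chi+\beta^2\gamma^2|D_\chi|^2\right),\qquad {\cal N}_\chi=(3-\beta^2)V_\chi^2+2\beta^2A_\chi^2 .
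$$

To first order, the difference of the top and antitop polarizations is $\vec\omega_t-\vec\omega_{\bar t}=4\,{\rm Re}(S^*\vec T)/|\vec T|^2$. Consider the helicity asymmetry $\delta=[N(t_L\bar t_L)-N(t_R\bar t_R)]/N$ of [3], and the event average of the correlation $\xi_{CP}=(\hat p_{e^-}\times\hat p)\cdot(\vec\omega_t-\vec\omega_{\bar t})$ of [1]. Angular integration gives

$$
|\delta|=\frac{2\beta\,|V_L{\rm Im}D_L+V_R{\rm Im}D_R|}{{\cal N}_L+{\cal N}_R},\qquad
|\langle\xi_{CP}\rangle|=\frac{4\beta\gamma\,|V_L{\rm Re}D_L-V_R{\rm Re}D_R|}{{\cal N}_L+{\cal N}_R}. \tag{4.2}
$$

In the alignment limit $D_\chi=-KV_\chi X$, and (3.11) gives the exact maxima

$$
|\delta|_{\max}=K\rho^2\beta\,\frac{V_L^2+V_R^2}{{\cal N}_L+{\cal N}_R}\,{\rm Im}\,\delta f,\qquad
|\langle\xi_{CP}\rangle|_{\max}=2K\rho^2\beta\gamma\,\frac{V_L^2-V_R^2}{{\cal N}_L+{\cal N}_R}\,{\rm Re}\,\delta f . \tag{4.3}
$$

The second formula holds for $M$ beyond the peak. With (3.4), the first gives a ceiling for all energies and all masses:

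$$
|\delta|\le\frac{m_t^2\rho^2}{24\pi v^2}=6.5\times10^{-3}\rho^2 .
$$

A different observable might be more sensitive, so we also bound all analyses at once. The argument is that of Braunstein and Caves [16]. Let $\psi_0$ and $\psi_1$ be the Born and dipole amplitudes, with squared norms equal to the spin-averaged cross sections. Decay and detection are described by positive operators $E(x)$ with $\int dx\,E(x)\le1$.

For an integrated luminosity ${\cal L}$, the expected event density and its first-order shift are

$$
n(x)={\cal L}\,\langle\psi_0|E(x)|\psi_0\rangle,\qquad \delta n(x)=2{\cal L}\,{\rm Re}\langle\psi_0|E(x)|\psi_1\rangle .
$$

Any weighted event count has expected significance ${\cal S}^2\le\int dx\,(\delta n)^2/n$. The Cauchy–Schwarz inequality gives $(\delta n)^2\le4n{\cal L}\langle\psi_1|E|\psi_1\rangle$. Therefore

$$
{\cal S}^2\le4{\cal L}\,\|\psi_1\|^2=\frac{\pi\alpha^2\beta^3{\cal L}}{m_t^2}\left(|D_L|^2+|D_R|^2\right). \tag{4.4}
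$$

For aligned models with $M$ beyond the peak, this becomes

$$
{\cal S}\le\frac{K\rho^2\alpha}{2m_t}\,|\delta f|\,\sqrt{\pi\beta^3{\cal L}\,(V_L^2+V_R^2)} . \tag{4.5}
$$

We take $m_t=172.5$ GeV, $v=246.22$ GeV, $m_Z=91.19$ GeV, $s_W^2=0.231$ and $\alpha=1/128$. The table is for aligned models with $M'=\infty$, so it covers every spectrum above $M$. Its entries are evaluations of (3.4) and the series (A.6). The last four columns scale as $\rho^2$ and are shown for $\rho=1$.

| $\sqrt s$ (GeV) | $M$ (GeV) | $f(s,M)$ | $\sup\lvert d_\gamma\rvert$ | $\sup\lvert\delta\rvert$ | $\sup\lvert\langle\xi_{CP}\rangle\rvert$ | Bound on ${\cal S}$ at $1\ {\rm ab}^{-1}$ |
|---|---|---|---|---|---|---|
| 365 | 500 | $0.312+0.118i$ | $1.4\times10^{-3}$ | $1.6\times10^{-4}$ | $3.7\times10^{-4}$ | 0.60 |
| 365 | 1000 | $0.115+0.030i$ | $4.9\times10^{-4}$ | $4.2\times10^{-5}$ | $1.4\times10^{-4}$ | 0.21 |
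| 500 | 500 | $0.147+0.202i$ | $1.0\times10^{-3}$ | $6.6\times10^{-4}$ | $5.5\times10^{-4}$ | 1.5 |
| 500 | 1000 | $0.077+0.062i$ | $4.1\times10^{-4}$ | $2.0\times10^{-4}$ | $2.9\times10^{-4}$ | 0.59 |

At $m=500$ GeV the series gives $-\partial\,{\rm Re}f/\partial\ln m^2=0.21$ and $0.04$ at the two energies. All four entries are therefore beyond the peak.

For $3\ {\rm ab}^{-1}$ at 365 GeV and $M=500$ GeV, we obtain ${\cal S}\le1.04\,\rho^2$. This holds for any number of doublets, even with a perfect detector and perfect spin analysis.

Finally, suppose $d_{\rm FC}\ne0$. In the alignment limit with $M>\sqrt s/2$, the Appendix shows that

$$
|d_{\rm FC}|\le\frac{m_t^2\;\Xi}{384\pi^2s_Wc_W\,(M^2-s/4)},\qquad
\Xi=\sum_{\alpha\ge2}\sum_{q=u,c}\left(|\xi^\alpha_{tq}|^2+|\xi^\alpha_{qt}|^2\right). \tag{4.6}
$$

This is below $10^{-4}\,\Xi$ for every entry in the table. A doublet with couplings of Cheng–Sher size contributes about $10^{-2}$ to $\Xi$, so the term is then negligible.

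## 5. Summary

We have found the exact one-loop range of the top dipole form factors, and of every CP-odd observable in $e^+e^-\to t\bar t$, over all Higgs sectors made of doublets and neutral singlets. The general answer is (3.7). It replaces the parameter searches of [1,8] by a bound that holds for all such sectors and is attained by an explicit model with at most four doublets.

In the alignment limit two doublets already give the largest effect. A third is needed, and suffices, if the static top dipole is required to vanish. With the coupling strength used in [1] and extra scalars above 500 GeV, aligned models keep $\delta$ and $\langle\xi_{CP}\rangle$ below $7\times10^{-4}$ at 365 and 500 GeV.

Three limitations remain:

- QCD corrections, which matter close to threshold, are not included.
- The maxima are sharp for the stated data. Direct searches, electron and neutron dipole limits, and limits on the quartic couplings can lower them. Of such conditions we have imposed only those in (3.12) and (3.13).
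- For non-symmetric flavor-changing couplings, the additional $Z$ dipole term has been bounded only in the alignment limit. Neither that bound nor the significance bound (4.5) is claimed to be attained.

## Appendix

We use the Feynman gauge and put $P=p-\bar p$. Between the on-shell spinors, and contracted with the conserved electron current, the vertex has the structures $\gamma^\mu$, $\gamma^\mu\gamma_5$, $P^\mu$ and $\gamma_5P^\mu$. Only the last is CP-odd.

Self-energies only rescale the first two structures. Box graphs contain no Higgs bosons when the electron's Yukawa couplings are neglected. The $W$ graphs are those of the Standard Model. The photon and $Z$ couplings of the charged scalars are diagonal, and there is no $W^\pm H^\mp Z$ vertex. A graph with one scalar species and a massless internal quark is proportional to the squared modulus of a Yukawa coupling, so it conserves CP. Three classes of graphs remain.

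**Scalar exchange between $t$ and $\bar t$.** Let $q_1=(1-x_1)p+x_2\bar p$ and $q_2=-x_1p-(1-x_2)\bar p$, and let $\Delta_f$ be the denominator of $f$. Omitting terms that give only $\gamma^\mu$ and $\gamma^\mu\gamma_5$,

$$
\delta\Gamma^\mu=\frac{m_t^2}{16\pi^2v^2}\int\frac{[dx]}{\Delta_f}\,(a+ib\gamma_5)(\not q_1+m_t)\gamma^\mu(V+A\gamma_5)(\not q_2+m_t)(a+ib\gamma_5). \tag{A.1}
$$

The $a^2$ and $b^2$ terms conserve CP, and the $abA$ term gives no $\gamma_5P^\mu$. The remaining numerator is

$$
2iabVm_t\gamma_5(\not q_1\gamma^\mu+\gamma^\mu\not q_2)\ \to\ -2abVm_t(x_1+x_2)\,i\gamma_5P^\mu .
$$

This gives $d=-KVab\,f$.

**The $ZH_i$ loop.** With $\Delta_g$ the denominator of $g$, the two graphs give

$$
\delta\Gamma^\mu=\frac{m_tm_Z^2k}{8\pi^2v^2}\int\frac{[dx]}{\Delta_g}\Big[(a+ib\gamma_5)(x_1\not p-x_2\not{\bar p}+m_t)\gamma^\mu(V+A\gamma_5)
$$
$$
+\gamma^\mu(V+A\gamma_5)(x_2\not p-x_1\not{\bar p}+m_t)(a+ib\gamma_5)\Big]. \tag{A.2}
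$$

The coefficients of $\gamma_5P^\mu$ in the two terms are $x_2(ibV\pm aA)$. Their sum gives $d_Z=KV^Zkb\,g$. The absorptive parts of (A.1) and (A.2) agree with Eqs. (26) and (27) of [3]. For the benchmark of [8] at 380 GeV, they reproduce the published values $|{\rm Im}\,d_\gamma|=1.3\times10^{-2}$ and $|{\rm Im}\,d_Z|=3.8\times10^{-3}$.

**The $H_iH_j$ loop.** These graphs form class IV of [4]. The coupling is $-\frac{e}{2s_Wc_W}J_{ij}Z^\mu H_i\partial_\mu H_j$, with $J$ antisymmetric and $\|J\|\le1$. For a massless exchanged quark $q$,

$$
\delta\Gamma^\mu=\frac{-i}{32\pi^2s_Wc_W}\sum_{ij}J_{ij}\int\frac{[dx]}{\Delta_{ij}}\,x_0P^\mu(x_1\not p-x_2\not{\bar p})\left(y^i_{tq}y^{j*}_{tq}P_L+y^{i*}_{qt}y^j_{qt}P_R\right), \tag{A.3}
$$

where $\Delta_{ij}=x_1m_i^2+x_2m_j^2-x_1x_2s-x_0(1-x_0)m_t^2$. On shell, the $\gamma_5$ part of $(x_1\not p-x_2\not{\bar p})P_{R,L}$ is $\pm\frac12m_t(x_1-x_2)\gamma_5$. Hence

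$$
d_{\rm FC}=\frac1{32\pi^2s_Wc_W}\sum_{q=u,c}\sum_{ij}J_{ij}F_{ij}\,{\rm Re}\left(y^i_{tq}y^{j*}_{tq}-y^i_{qt}y^{j*}_{qt}\right),\qquad
F_{ij}=m_t^2\int[dx]\,\frac{x_0(x_1-x_2)}{\Delta_{ij}} . \tag{A.4}
$$

For an exchanged top quark the corresponding bracket vanishes. The additional mass term is symmetric in $i,j$ and drops out against $J_{ij}$. The same applies to the loops with $G^0$.

To prove (4.6), put $x_1=zy$ and $x_2=z(1-y)$. Let $Q=zy(1-y)s+(1-z)m_t^2$, which is at most $s/4$. Then

$$
F_{ij}=m_t^2\int_0^1\!dz\,z(1-z)\int_0^1\!dy\,(2y-1)\int_0^\infty\!dt\;e^{-t(M^2-Q)}\,e^{-ty(m_i^2-M^2)}\,e^{-t(1-y)(m_j^2-M^2)} . \tag{A.5}
$$

In the alignment limit $y^h_{tq}=y^h_{qt}=0$, so only states with $m_i\ge M$ contribute. The last two exponentials then act as diagonal matrices of norm at most one. Since $\|J\|\le1$, the sum over $i,j$ is bounded by $\sum_i|y^i_{tq}|^2=\sum_\alpha|\xi^\alpha_{tq}|^2$, and likewise for $qt$. The remaining integrals are at most $\frac16\cdot\frac12\,(M^2-s/4)^{-1}$, which gives (4.6).

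**A series for ${\rm Re}f$.** Put $r=m_t^2/m^2$, $\kappa=\beta^2/(1-\beta^2)$ and $e(\zeta)=(\zeta^2-\beta^2)/(1-\beta^2)$. The same substitution, with $\zeta=|2y-1|$, gives

$$
f=r\int_0^1d\zeta\int_0^1\frac{z^2\,dz}{1-z+r\,e(\zeta)\,z^2} .
$$

The Mellin–Barnes integrand of the inner integral is $\Gamma(-\nu)^2\,\Gamma(1+\nu)\,\Gamma(3+2\nu)\,(re)^\nu/\Gamma(3+\nu)$. Summing its double poles gives, for $4r\max(1,\kappa)<1$,

$$
{\rm Re}f=\sum_{j\ge0}\binom{2j+2}{j}r^{j+1}\Big[\big(-\ln r-2{\sf H}_{2j+2}+{\sf H}_j+{\sf H}_{j+2}\big)\mu_j-\mu_j'\Big]. \tag{A.6}
$$

Here ${\sf H}_j$ are the harmonic numbers, $\mu_j=\int_0^1e^j\,d\zeta$ and $\mu'_j=\int_0^1e^j\ln|e|\,d\zeta$. One has $\mu_0=1$ and $\mu_0'=\beta\ln\frac{1+\beta}{1-\beta}-2$. Integration by parts gives the rest:

$$
(2j+1)\mu_j=1-2j\kappa\mu_{j-1},\qquad
(2j+1)\mu_j'=-2\mu_j-2\kappa\mu_{j-1}-2j\kappa\mu'_{j-1}.
$$
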